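# A short proof of the Eilers–Katsura theorem on semiprojective graph C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eilers and Katsura characterized the semiprojective unital graph C\*-algebras by eight equivalent conditions. We give a short proof of the whole theorem, including its version for relative graph algebras. The original proof rests on the nonstable K-theory of graph algebras, two dichotomy theorems for projections, and an analysis of several algorithms. We replace these by a maximality argument on the vertex set, one explicit representation, and the fact that ideals generated by projections are gauge-invariant.

## 1. The theorem

All graphs $E=(E^0,E^1,s,r)$ have finitely many vertices and countably many edges. We follow the conventions of [EK]. An edge $e$ goes from $s(e)$ to $r(e)$. Vertices are paths of length zero. The path $\beta\alpha$ is $\alpha$ followed by $\beta$, and we say that it *begins with* $\alpha$. A *return path* at $w$ is a path of positive length from $w$ to $w$ that does not visit $w$ in between.

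A vertex is *regular* if it receives a finite, nonzero number of edges. For a set $S$ of regular vertices, $C^*(E,S)$ is the universal C\*-algebra generated by mutually orthogonal projections $p_v$ and elements $s_e$ with

$$
s_e^*s_f=\delta_{ef}\,p_{s(e)},\qquad p_{r(e)}s_e=s_e,\qquad p_v=\sum_{r(e)=v}s_es_e^*\quad(v\in S).\tag{1}
$$

It is the closed span of the elements $s_\mu s_\nu^*$, where $\mu,\nu$ are paths. Taking $S$ to be all regular vertices gives $C^*(E)$. The gauge action is given by $\gamma_\lambda(p_v)=p_v$ and $\gamma_\lambda(s_e)=\lambda s_e$ for $\lambda\in\mathbb T$. Put

$$
p_V=\sum_{u\in V}p_u,\qquad \Omega_v=\{u\in E^0:\text{there are infinitely many edges from }u\text{ to }v\}.
$$

We write $[p]$ for the Murray–von Neumann class of a projection. We call $p$ *properly infinite* if $2[p]\le[p]$; this includes $p=0$.

Consider sets of paths $X$ of the following two kinds.

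* **(MQ)** $X$ consists of all paths starting at a vertex $w\notin S$.
* **(TQ)** $X$ consists of all paths starting at a vertex $w$ that do not begin with a given return path $c$ at $w$.

A set $V\subseteq E^0$ *has (FQ)* if, for some such $X$, the number of paths in $X$ ending in $V$ is finite and nonzero. The definition in [EK] has a third case, (AQ), which requires infinitely many vertices and so does not occur here.

A C\*-algebra $A$ is *semiprojective* if, for every increasing sequence of ideals $J_k$ in a C\*-algebra $D$, every $*$-homomorphism $A\to D/\overline{\bigcup J_k}$ lifts to some $D/J_k$. It is *weakly semiprojective* with respect to a class if every $*$-homomorphism $A\to\prod B_n/\bigoplus B_n$, with all $B_n$ in the class, lifts to $\prod B_n$. If no class is named, all C\*-algebras are allowed.

**Theorem** (Eilers–Katsura [EK, Theorems 1.1, 6.7, 7.11]). *For $A=C^*(E,S)$ the following are equivalent.*

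* (i) *$A$ is semiprojective.*
* (ii) *$A$ is weakly semiprojective.*
* (iii) *$A$ is weakly semiprojective with respect to unital graph C\*-algebras.*
* (iv) *No $\Omega_v$ has (FQ).*
* (v) *Every $p_{\Omega_v}$ is properly infinite.*
* (vi) *$pAp$ is semiprojective for every projection $p\in A$.*
* (vii) *$p(A/I)p$ is semiprojective for every gauge-invariant ideal $I$ and every projection $p\in A/I$.*
* (viii) *There are no gauge-invariant ideals $I\subseteq J$ of $A$ with $J/I$ Morita equivalent to $\mathbb K^\sim$ or $(C(\mathbb T)\otimes\mathbb K)^\sim$.*

### Previous work and what is new

Blackadar proved semiprojectivity for Cuntz–Krieger algebras [B1] and for $\mathcal O_\infty$ [B2]. Szymański [Sz] treated transitive graphs with finitely many vertices. Spielberg [Sp] treated UCT Kirchberg algebras with finitely generated K-theory and torsion-free $K_1$.

The only earlier proof of the theorem known to me is that of [EK]. It uses the computation of the monoid of projections [AMP, HLMRT] to reduce to model projections (§3 there). It then proves two dichotomies for arbitrary projections, using [KR] (§4). Finally it relates these to (FQ) by analysing three nested algorithms (§5). The semiprojectivity arguments are built on this theory.

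The contribution here is a proof that needs none of that theory.

* Lemma 1 obtains proper infiniteness directly, by considering maximal vertices.
* Lemma 2 turns (FQ) into an explicit representation. This one representation shows that (v), (iii) and (viii) each imply (iv). The first two implications come down to comparing ranks.
* Proposition 4 handles a corner through the ideal it generates, so arbitrary projections never have to be described.

The proof also shows that in (iii) it suffices to test against C\*-algebras of finite graphs.

Several ideas are retained from [EK], and are proved in full where they are used. Lemma 3 is a matrix form of their lifting argument, which goes back to [B2, Sp]. Truncating the graph in Section 4 and the corners used in Section 5 also come from [EK]. I do not reprove their auxiliary results on arbitrary projections or infinite vertex sets.

### Standard facts used

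Besides elementary C\*-algebra theory we use four general facts, all of which are also used in [EK].

**(F1)** [MT, §3] $C^*(E,S)$ is gauge-equivariantly isomorphic to $C^*(E')$ for a graph $E'$ with finitely many vertices. If $E$ is finite, so is $E'$.

**(F2)** [BHRS, Theorem 2.1] A gauge-equivariant $*$-homomorphism between graph algebras is injective if it kills no vertex projection.

**(F3)** [BHRS, Corollary 3.5, Theorem 3.6] Let $L$ be a gauge-invariant ideal of $C^*(G)$. Then $C^*(G)/L$ is the algebra of a graph with finitely many vertices. Moreover, there are sets $H\subseteq U\subseteq G^0$ such that:

* every edge ending in $H$ starts in $H$;
* each vertex of $U\setminus H$ receives infinitely many edges, all but finitely many of them from $H$;
* $L$ is generated by the projections $p_v^H=p_v-\sum_{r(e)=v,\ s(e)\notin H}s_es_e^*$ for $v\in U$.

**(F4)** [B1, §2] If two unital C\*-algebras are Morita equivalent and one is semiprojective, then so is the other.

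### Notation

For $u\in\Omega_v$, number the edges from $u$ to $v$ as $e(v,u,n)$, $n\ge0$. Call these *bundle edges*. Call the remaining edges, of which there are finitely many, *ordinary*. Put

$$
t_{v,n}=\sum_{u\in\Omega_v}s_{e(v,u,n)},\qquad q_v=p_v-\sum_{e\text{ ordinary},\ r(e)=v}s_es_e^* .
$$

Then $s_{e(v,u,n)}=t_{v,n}p_u$, and the relations in (1) that involve bundle edges amount to

$$
t_{v,m}^*t_{v,n}=\delta_{mn}\,p_{\Omega_v},\qquad q_vt_{v,n}=t_{v,n}.\tag{2}
$$

In particular,

$$
m[p_{\Omega_v}]\le[q_v]\quad\text{for all }m.\tag{3}
$$

## 2. Proper infiniteness: (iv) ⇔ (v)

**Lemma 1.** *If $V$ does not have (FQ), then $p_V$ is properly infinite.*

*Proof.* Write $u\le w$ if there is a path from $u$ to $w$. In that case $[p_u]\le[p_w]$. Let $H$ be the set of vertices from which there is a path to $V$.

Call a vertex *plain* if it belongs to $S$ and has no return path. Call a path *plain* if each of its edges ends at a plain vertex. There are only finitely many plain paths, since only finitely many edges end at plain vertices and a plain path cannot repeat an edge.

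Let $w$ be maximal among the non-plain vertices of $H$. This means that any non-plain $u\in H$ with $w\le u$ satisfies $u\le w$. We claim that $w$ has at least two return paths.

Write a path $\xi$ from $w$ to $V$ as $\beta\alpha$, with $\alpha$ as long as possible subject to $r(\alpha)\le w$. By maximality of $w$, the path $\beta$ is plain, so there are finitely many possibilities for it.

* Suppose $w$ has no return path. Then $w\notin S$ and $\alpha$ has length zero. So there are finitely many $\xi$, and $V$ has (FQ) through (MQ).
* Suppose $w$ has exactly one return path $c$. Then $\alpha$ is an initial segment of a power of $c$, so only finitely many $\xi$ do not begin with $c$. A shortest $\xi$ is one of them. So $V$ has (FQ) through (TQ).

This proves the claim. Distinct return paths $c,c'$ at $w$ satisfy $s_c^*s_{c'}=0$, and hence

$$
2[p_w]\le[p_w]\le[p_V].
$$

Borrowing an idea from [KR], call a class $x$ *absorbed* if $[p_V]+x\le[p_V]$. Finite sums of absorbed classes are absorbed, and so is any class below an absorbed one. Writing $[p_V]=[p_w]+y$, we see that $[p_w]$ is absorbed. Every non-plain $u\in H$ lies below a maximal one, so $[p_u]$ is absorbed too.

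Suppose that $[p_u]$ is not absorbed for some $u\in H$. Then $u$ is plain, so $[p_u]=\sum_{r(e)=u}[p_{s(e)}]$. Hence $u$ receives an edge from a vertex of $H$ whose class is not absorbed. Repeating this step in the finite set $H$ produces a cycle of plain vertices, which is impossible.

Therefore $[p_V]=\sum_{u\in V}[p_u]$ is absorbed, that is, $2[p_V]\le[p_V]$. ∎

For the converse we use a path-space representation.

**Lemma 2.** *Suppose $V$ has (FQ), witnessed by $X$. Put $\mathcal H=\ell^2(X)$. Let $C=\mathbb C$ in case (MQ) and $C=C(\mathbb T)$ in case (TQ). There is a $*$-homomorphism $\rho:C^*(E,S)\to C\otimes\mathcal B(\mathcal H)$ such that:*

* (a) *all $\rho(p_u)$ and $\rho(s_es_e^*)$ lie in $1\otimes\mathcal B(\mathcal H)$, and $\rho(p_V)$ has finite nonzero rank;*
* (b) *the image of $\rho$ contains $C\otimes\mathcal K(\mathcal H)$;*
* (c) *the kernel of $\rho$ is gauge-invariant.*

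*In particular,*

$$
(n+1)[p_V]\not\le n[p_V]\quad\text{for all }n.\tag{4}
$$

*Proof.* Let $z$ be the coordinate function on $\mathbb T$. Let $\rho(p_u)$ be the projection onto the closed span of the $\delta_\xi$ with $r(\xi)=u$, and put

$$
\rho(s_e)\delta_\xi=\begin{cases}0&\text{if }s(e)\ne r(\xi),\\ \delta_{e\xi}&\text{if }e\xi\in X,\\ z\,\delta_w&\text{if }e\xi=c\text{ (case (TQ) only).}\end{cases}
$$

These cases are exhaustive. The map $(e,\xi)\mapsto e\xi$, with $c$ read as $w$, is injective. Its image is $X$ in case (TQ). Its image is $X\setminus\{w\}$ in case (MQ), where $w\notin S$. Hence the relations (1) hold.

Part (a) is immediate. Evaluating at a character of $C$ and comparing ranks gives (4).

For (b), note that $X$ contains no closed path $\eta$ of positive length. Otherwise, for a path $\xi$ from $w$ to $V$, the paths $\xi\eta^k$, $k\ge1$, would be infinitely many elements of $X$ ending in $V$. So, in terms of the matrix units $\theta_{\xi,\eta}$ on $\mathcal H$,

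$$
\rho(p_w)=1\otimes\theta_{w,w},\qquad \rho(s_\xi)=1\otimes\theta_{\xi,w}\quad(\xi\in X).
$$

In case (TQ) also $\rho(s_c)=z\otimes\theta_{w,w}$. These elements generate $C\otimes\mathcal K(\mathcal H)$.

For (c), observe that $\rho\circ\gamma_\lambda$ is obtained from $\rho$ by conjugating with the unitary $\delta_\xi\mapsto\lambda^{|\xi|}\delta_\xi$ and, in case (TQ), substituting $\lambda^{|c|}z$ for $z$. So it has the same kernel as $\rho$. ∎

Lemma 1 and the case $n=1$ of (4) give (iv) ⇔ (v).

## 3. Lifting: (v) ⇒ (i)

**Lemma 3.** *Let $\pi:D\to B$ be a surjective $*$-homomorphism, and let $P,Q\in D$ be projections with $P$ properly infinite. Let $t_0,t_1,\ldots\in\pi(Q)B$ satisfy $t_m^*t_n=\delta_{mn}\pi(P)$. Suppose $t_1$ has a lift $R\in QD$ with $R^*R=P$. Then the $t_n$ have lifts $T_n\in QD$ with $T_m^*T_n=\delta_{mn}P$.*

*Proof.* Write $P_2=P\oplus P$. Choose a row $W\in M_{1,2}(PDP)$ with $W^*W=P_2$. Lift the row $(t_0\ \ t_2)$ to a contraction $Z\in M_{1,2}(D)$. Replace $Z$ by $(Q-RR^*)ZP_2$, which is still a contractive lift. Put

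$$
(T_0\ \ R')=Y=Z+RW(P_2-Z^*Z)^{1/2}.
$$

The square root vanishes under $\pi$, so $Y$ lifts $(t_0\ \ t_2)$. We have $QY=Y$, and $R^*Z=0$ gives $Y^*Y=P_2$.

Thus $T_0\in QD$ lifts $t_0$ and satisfies $T_0^*T_0=P$. Moreover, the hypotheses hold again for the projection $Q-T_0T_0^*$, the sequence $t_1,t_2,\ldots$, and the lift $R'$ of its second term. Iterating gives $T_1,T_2,\ldots$. ∎

Now let $\varphi:A\to B=D/\overline{\bigcup J_k}$ be given, and write $D_k=D/J_k$. We use the usual consequences of functional calculus (see [B1, §2]). Each holds after increasing $k$.

* Finitely many mutually orthogonal projections in $B$ lift to mutually orthogonal projections in $D_k$.
* A partial isometry in $B$ lifts to a partial isometry between prescribed projection lifts of its initial and final projections.
* A projection $P\in D_k$ with properly infinite image in $B$ becomes properly infinite. Indeed, eventually there is a row $Y$ over $PD_kP$ with $\|Y^*Y-P\oplus P\|<1$, and $Y(Y^*Y)^{-1/2}$ is a witness.

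Let $F$ be the finite set consisting of the ordinary edges and the edges $e(v,u,1)$. Lift the mutually orthogonal projections

$$
\varphi(s_es_e^*)\quad(e\in F),\qquad \varphi\Big(p_v-\sum_{e\in F,\ r(e)=v}s_es_e^*\Big)\quad(v\notin S).
$$

Adding the lifts that belong to a vertex $v$ gives a lift $\hat p_v$ of $\varphi(p_v)$. For $e\in F$, lift $\varphi(s_e)$ to a partial isometry $\hat s_e$ from $\hat p_{s(e)}$ to the chosen lift of $\varphi(s_es_e^*)$. These elements satisfy (1) for the edges in $F$. They determine lifts $\hat p_{\Omega_v}$, $\hat q_v$ and $\hat t_{v,1}$.

By (v), we may fix $k$ so large that every $\hat p_{\Omega_v}$ is properly infinite in $D_k$. For each $v$, apply Lemma 3 to the sequence $\varphi(t_{v,n})$, with

$$
P=\hat p_{\Omega_v},\qquad Q=\hat q_v,\qquad R=\hat t_{v,1}.
$$

We obtain lifts $T_{v,n}$ satisfying (2). The assignment

$$
p_v\mapsto\hat p_v,\qquad s_e\mapsto\hat s_e\quad(e\text{ ordinary}),\qquad s_{e(v,u,n)}\mapsto T_{v,n}\hat p_u
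$$

therefore respects (1), and defines a lift $A\to D_k$ of $\varphi$. ∎

## 4. The obstruction: (i) ⇒ (ii) ⇒ (iii) ⇒ (iv)

For (i) ⇒ (ii), take $J_k=B_1\oplus\dots\oplus B_k$ in $\prod B_n$. The implication (ii) ⇒ (iii) is trivial.

Assume (iii), and suppose that $\Omega=\Omega_v$ has (FQ), witnessed by paths starting at $w$. Then $\Omega\ne\emptyset$. Also $w\ne v$, since otherwise (3) would give $2[p_\Omega]\le[p_v]\le[p_\Omega]$, contrary to (4).

For $n\ge1$, let $E_n$ be the finite graph obtained by deleting all bundle edges numbered $n$ or higher. The vertices in $S\cup\{v\}$ are regular in $E_n$. Put

$$
A_n=C^*(E_n,S\cup\{v\}).
$$

By (F1), this is the algebra of a finite graph. Let $p_\Omega^{(n)},q_v^{(n)}\in A_n$ be given by the same formulas as $p_\Omega,q_v$. The new relation at $v$ gives

$$
[q_v^{(n)}]=n[p_\Omega^{(n)}].
$$

Send each generator of $A$ to the sequence of corresponding generators of the $A_n$, using $0$ where an edge has been deleted. Each relation in (1) holds for large $n$, so this defines a $*$-homomorphism $A\to\prod A_n/\bigoplus A_n$. Let $(\psi_n)$ be a lift.

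Projections at distance less than $1$ are equivalent. So for large $n$ we have $\psi_n(p_\Omega)\sim p_\Omega^{(n)}$ and $\psi_n(q_v)\sim q_v^{(n)}$. Applying $\psi_n$ to (3) gives

$$
(n+1)[p_\Omega^{(n)}]\le[q_v^{(n)}]=n[p_\Omega^{(n)}].
$$

For large $n$, however, $E_n$ contains one of the witnessing paths from $w$ to $\Omega$, and it contains $c$ in case (TQ). Since $w\ne v$, the set $\Omega$ still has (FQ) for $(E_n,S\cup\{v\})$. This contradicts (4) in $A_n$. ∎

Conditions (i)–(v) are now equivalent for every pair $(E,S)$.

## 5. Corners and subquotients

**Proposition 4.** *Suppose $A=C^*(E,S)$ is semiprojective. Let $I$ be a gauge-invariant ideal of $A$, and let $L$ be an ideal of $A/I$ generated by projections. Then every unital C\*-algebra Morita equivalent to $L$ is semiprojective.*

*Proof.* By (F1) and (F3), $I$ is generated by finitely many projections, and $A/I\cong C^*(G)$ with $G^0$ finite. Given a map $A/I\to D/\overline{\bigcup J_k}$, lift its composite with $A\to A/I$ to some $D/J_k$. After increasing $k$, the images of the generating projections of $I$ have norm less than $1$, so they vanish. Thus $C^*(G)$ is semiprojective, and hence satisfies (v).

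From now on we work in $C^*(G)$. For any projection $p$, the projection $\gamma_\lambda(p)$ is homotopic to $p$, hence equivalent to it. So $L$ is gauge-invariant. Take $H\subseteq U$ as in (F3). Then $P=\sum_{v\in U}p_v^H$ is a full projection in $L$. By (F4), it suffices to show that $PLP=PC^*(G)P$ is semiprojective.

Let $G'$ be the graph with vertex set $U$ whose edges are the edges of $G$ from $H$ to $U$. A vertex of $H$ receives the same edges in $G'$ as in $G$. A vertex of $U\setminus H$ loses only finitely many of its infinitely many incoming edges. So the nonzero projections $p_v^H$ and the $s_e$, for $e$ in $G'$, satisfy the relations of $C^*(G')$. By (F2) they generate a copy of $C^*(G')$.

This copy is $PC^*(G)P$. Indeed, for a path $\mu$ of positive length, $Ps_\mu=s_\mu$ if $\mu$ lies in $G'$, and $Ps_\mu=0$ otherwise. For a vertex $v$, we have $Pp_v=p_v^H$ if $v\in U$, and $Pp_v=0$ otherwise. So every $Ps_\mu s_\nu^*P$ lies in the copy.

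For $v\in U$, the set $\Omega_v$ is the same in $G'$ as in $G$, and is contained in $H$. The projection $p_{\Omega_v}\le P$ is properly infinite in $C^*(G)$, hence also in the corner. So $C^*(G')$ satisfies (v) and is semiprojective. ∎

**(i) ⇒ (vii) ⇒ (vi) ⇒ (i).** The corner $p(A/I)p$ is Morita equivalent to the ideal generated by $p$, so Proposition 4 gives the first implication. For the others, take $I=0$ and then $p=1$.

**(i) ⇒ (viii).** Let $B=(C\otimes\mathbb K)^\sim$ with $C=\mathbb C$ or $C(\mathbb T)$. For gauge-invariant ideals $I\subseteq J$, the ideal $J/I$ is generated by projections, by (F1) and (F3). By Proposition 4, it therefore suffices to show that $B$ is not semiprojective.

Put $B_n=\mathbb C1+C\otimes M_n\subseteq B$. Truncating matrices defines an embedding $B\to\prod B_n/\bigoplus B_n$. Finite-dimensional representations separate the points of $B_n$, whereas $C\otimes\mathbb K$ has no nonzero ones. So every $*$-homomorphism $B\to B_n$ kills $C\otimes\mathbb K$, and the embedding does not lift.

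**(viii) ⇒ (iv).** Suppose $\Omega_v$ has (FQ), and take $\rho$ from Lemma 2 with $V=\Omega_v$. By (a) and (3), $\rho(q_v)=1\otimes Q$ for a projection $Q$ of infinite rank.

We have $q_vs_e=0$ unless $e$ is a bundle edge ending at $v$, and in that case $s_e=s_ep_{\Omega_v}$. Applying this to the spanning elements $s_\mu s_\nu^*$ gives

$$
q_vAq_v\subseteq\mathbb Cq_v+\langle p_{\Omega_v}\rangle,
$$

where $\langle\,\cdot\,\rangle$ denotes the closed ideal generated. By (a), $\rho$ maps $\langle p_{\Omega_v}\rangle$ into $C\otimes\mathcal K(\mathcal H)$. Together with (b), this yields

$$
\rho(q_vAq_v)=\mathbb C(1\otimes Q)+C\otimes\mathcal K(Q\mathcal H)\cong(C\otimes\mathbb K)^\sim .
$$

Put $I=\ker\rho$ and $J=I+\langle q_v\rangle$. Both ideals are gauge-invariant, by (c) and because $\gamma$ fixes $q_v$. The algebra just computed is a full corner of $J/I$, hence Morita equivalent to it. So (viii) fails.

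This completes the proof of the theorem. ∎
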